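\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\wc}{wc}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\BPD}{\textsc{Blocking Pair Detection}}

\title{Finding Stable Matchings with Logarithmically Many Attributes
in Strongly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In large matching markets, agents often rank each other by weighting a few
attributes. Such a market has a description of near-linear size, so one may
hope to beat the quadratic running time of deferred acceptance. For $2n$ agents
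with $d$ Boolean attributes and weights, K\"unnemann et al.\
[Algorithmica~'19] showed that a stable matching can be \emph{verified} in
strongly subquadratic time for every $d=\Oh(\log n)$, and that the Strong
Exponential Time Hypothesis rules out such a running time for verifying and
for finding if $d=\omega(\log n)$. Their algorithm for \emph{finding} a stable
matching is subquadratic only for $d<\frac12\log n$, and they asked whether
finding is harder than verifying. We close this gap: For $d\le c\log n$ and
entries from any fixed finite set, a randomized algorithm finds a stable
matching in $n^{2-1/\Oh(c\log^2 c)}$ time. It even computes the outcome of
deferred acceptance under uniformly random tie-breaking, and the same bound
holds for super-stable matchings. Our results follow from a general reduction
that propagates best and worst cases of agents using only offline detection of
blocking pairs. We also prove that an exponent below two that is independent
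of~$c$ is possible in the Boolean model if and only if the Orthogonal Vectors
Conjecture fails.
\end{abstract}

\section{Introduction}

The deferred acceptance algorithm of Gale and Shapley~\cite{GS} finds a stable
matching of $n$ men and $n$ women in $\Oh(n^2)$ time. For arbitrary preference
lists, this is optimal~\cite{GNOR,NH}. Yet the participants of a large market
rarely write down such lists. On a dating platform, users fill in a short
profile and tick the traits they are looking for. On a job board, applicants
and positions are described by a few graded features, and each participant
states how much each feature of the other side matters. In both examples, the
input is far smaller than the preference lists it induces.

The \emph{$d$-attribute model} of Bhatnagar et al.~\cite{BGR} captures such
markets. Every agent has $d$ attributes and $d$ weights and ranks the other
side by the weighted sum of attributes. Bhatnagar et al.\ left open whether
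this model admits subquadratic algorithms. We study its discrete version, where
attributes and weights come from a fixed set of $q$ numbers, and ask for which
$d$ a stable matching can be found in \emph{strongly subquadratic} time, that
is, in $\Oh(n^{2-\varepsilon})$ time for some $\varepsilon>0$.

\subparagraph{Related Work.}
Closest to our work is that of K\"unnemann et al.~\cite{KMPS}. By grouping
identical agents, they find a stable matching in $\Oh(q^{2d}n(d+\log n))$ time.
This stops being subquadratic at $d=\log n/(2\log q)$, where all agents may be
distinct. For Boolean entries and $d=c\log n$, they verify a given matching in
randomized $n^{2-1/\Oh(c\log^2c)}$ time. For $d=\omega(\log n)$, they show that
neither finding nor verifying is possible in strongly subquadratic time under
the Strong Exponential Time Hypothesis (SETH). They pose the gap between
finding and verifying as an open problem. For real entries and constant~$d$,
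subquadratic algorithms are known if one side has a single
attribute~\cite{KMPS} or if the weights of each agent equal its
attributes~\cite{Mamano}. Both cases can be solved greedily, without ever
breaking up a pair.

Our terminology follows the propagation technique that Boehmer et
al.~\cite{BHN} developed for \textsc{Incremental Stable Roommates}. They store
for each agent a best and a worst case for its partner and tighten these bounds
until a stable matching or a conflict emerges. As bounds never move back, there
are few steps, each taking linear time. Deferred acceptance is similarly monotone, which we use in two
ways, namely to perform a step in sublinear time and to count the possible runs
of the algorithm.

We also borrow from elsewhere. The proposal rules that we accelerate are those
of Gale and Shapley~\cite{GS} and, for super-stability, of
Irving~\cite{Irving}. Listing solutions by running a detection algorithm on
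small blocks follows Vassilevska Williams and Williams~\cite{VW}, and Larsen
and Williams~\cite{LW} used an offline algorithm to answer online queries in a
different setting. Our union bound over runs is in the spirit of the sampling
arguments of Clarkson~\cite{Clarkson} and Lattanzi et al.~\cite{LMSV}.

\subparagraph{Our Contributions.}
We close the gap for the discrete model: Strongly subquadratic time is possible
for every $d=\Oh(\log n)$, which is the largest possible range under SETH.
Table~\ref{tab} places our results next to the known ones. The paper is
organized as follows.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c}
 & Verifying & Finding\\\hline
Boolean, $d<\frac12\log n$ & strongly subquadratic \cite{KMPS}
  & $\tO(4^dn)$ \cite{KMPS}\\
Boolean, $d\le c\log n$ & $n^{2-1/\Oh(c\log^2c)}$ \cite{KMPS}
  & $n^{2-1/\Oh(c\log^2c)}$ (Th.~\ref{th:main})\\
$q$ values, $d\le c\log n$ & $n^{2-1/\Oh(c\log^2c)}$ (Le.~\ref{le:detect})
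  & $n^{2-1/\Oh(c\log^2c)}$ (Th.~\ref{th:main})\\\hline
Boolean, $d=\omega(\log n)$
  & \multicolumn{2}{c}{not strongly subquadratic under SETH \cite{KMPS}}
\end{tabular}
\caption{Running times in the discrete $d$-attribute model, for fixed $q$ and
$c\ge 2$.}\label{tab}
\end{table}

\begin{description}
\item[Section~\ref{se:red} (arbitrary utilities)] We reduce finding to
detecting blocking pairs. If the latter is possible in strongly subquadratic
time, then so is running deferred acceptance after adding a small amount of
random noise to the utilities. If there are few distinct utilities, then the
noise only breaks ties, and we can also decide whether a super-stable matching
exists.
\item[Section~\ref{se:att} (attributes)] We derive our main result, which also
covers preferences given by Euclidean or Hamming distances. We then show that
removing the dependence of the exponent on $c$ is equivalent to refuting the
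Orthogonal Vectors Conjecture. For constantly many \emph{real} attributes, we
obtain a subquadratic algorithm only for perturbed utilities; the worst case
remains open there.
\end{description}

\section{Preliminaries}

An instance of \textsc{Stable Marriage with Ties} consists of a set $U$ of $n$
men, a set $W$ of $n$ women, and a \emph{utility} $u_a(a')\in\mathbb{R}$ for
every two agents $a,a'$ from different sides. We write $M(a)$ for the partner of
$a$ in a matching~$M$. A pair $\{m,w\}$ \emph{blocks} a perfect matching $M$ if
$u_m(w)>u_m(M(m))$ and $u_w(m)>u_w(M(w))$. As in~\cite{KMPS}, a perfect
matching is \emph{stable} if no pair blocks it. It is \emph{super-stable} if no
pair $\{m,w\}\notin M$ satisfies both $u_m(w)\ge u_m(M(m))$ and
$u_w(m)\ge u_w(M(w))$.

In \emph{deferred acceptance}, an unmatched man proposes to his favorite woman
among those he has not yet proposed to, and each woman keeps her best proposer.
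Without ties, every run ends in the man-optimal stable matching~\cite{GS,GI}.

\subparagraph{Attributes.}
Fix a finite set $V$ and a function $\varphi\colon V\times V\to\mathbb{R}$. In
a \emph{discrete $d$-attribute instance}, each agent $a$ has attributes
$x(a)\in V^d$ and weights $\alpha(a)\in V^d$, and
\[
u_a(a')=\sum_{i=1}^d\varphi\bigl(\alpha_i(a),x_i(a')\bigr).
\]
The choice $\varphi(s,t)=st$ gives the usual attribute model, which is
\emph{Boolean} if $V=\{0,1\}$. The choice $\varphi(s,t)=-(s-t)^2$ gives the
geometric model of~\cite{KMPS}.

\subparagraph{Detecting Blocking Pairs.}
Verifying a matching amounts to solving the following problem, where $t(a)$ is
the smallest utility that would be an improvement for~$a$.

\begin{center}
\begin{minipage}{0.9\linewidth}
\BPD\\
\textbf{Input:} Sets $U'\subseteq U$ and $W'\subseteq W$, and a threshold
$t(a)$ for each $a\in U'\cup W'$.\\
\textbf{Question:} Are there $m\in U'$ and $w\in W'$ with $u_m(w)\ge t(m)$ and
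$u_w(m)\ge t(w)$?
\end{minipage}
\end{center}

For $\varepsilon\in(0,1]$, we call a class of instances
\emph{$\varepsilon$-checkable} if all utilities lie in $[0,1]$, each utility
can be evaluated in $\tO(1)$ time, and \BPD{} with at most
$b:=\lceil n^{1/8}\rceil$ agents per side can be solved in
$\tO(b^{2-\varepsilon})$ time with error probability at most $1/3$.

\subparagraph{Fine-Grained Complexity.}
We use a real RAM that can draw uniform random numbers. Logarithms are binary,
$[k]:=\{1,\dots,k\}$, and $\tO$ hides factors polylogarithmic in~$n$. All our
algorithms are randomized: They are correct and meet the stated time bound
\emph{with high probability}, that is, with probability $1-\Oh(1/n)$. In
\textsc{Orthogonal Vectors}, we are given two sets of $n$ vectors from
$\{0,1\}^d$ and ask whether some vector of the first set is orthogonal to some
vector of the second. The \emph{Orthogonal Vectors Conjecture} states that
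there is no $\varepsilon>0$ such that, for every~$c$, the case $d\le c\log n$
has a randomized $\Oh(n^{2-\varepsilon})$-time algorithm.

\section{From Detecting Blocking Pairs to Finding Stable Matchings}
\label{se:red}

The \emph{$\sigma$-perturbation} of an instance has the utilities
$v_a(a'):=u_a(a')+\sigma\lambda_a(a')$, where the numbers $\lambda_a(a')$ are
independent and uniform in $[0,1]$. It has no ties with probability one. The
noise is part of the algorithm's randomness, and most of it will never be
drawn. Our goal in this section is the following theorem.

\begin{theorem}\label{th:red}
Let $\sigma\in[1/n,1]$. Given an instance from an $\varepsilon$-checkable
class, the man-optimal stable matching of its $\sigma$-perturbation can be
computed in $\tO(\sigma^{-2}n^{2-\varepsilon/24})$ time.
\end{theorem}

We explain the ideas in Section~\ref{se:high} and give the proof in
Section~\ref{se:formal}. In Section~\ref{se:super}, we reuse one of the
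ingredients for super-stability.

\subsection{High-Level Description}\label{se:high}

We round the utilities to a few \emph{levels}. Each man $m$ has a best case
$\bc(m)$, the highest level he has not yet explored. Each woman $w$ has a worst
case $\wc(w)$, the lowest level at which a proposal with ordinary noise might
still succeed. Best cases only fall and worst cases only rise. When a man
explores a level, he needs to know his \emph{candidates}, the women at this
level or above whose worst case he meets. There are only $n$ such requests per
level, but we face two obstacles.

\subparagraph{Requests Arrive One at a Time.}
The detection algorithm saves time only on many men at once, whereas deferred
acceptance may have a single unmatched man for most of its run. Here
monotonicity helps. Raising one worst case removes at most one woman from each
candidate set, and no woman ever returns. Hence, occasional sampling reveals
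well in advance which candidate sets are getting small. We compute these sets
in batches, once and for all. Every other request has a large answer, which
pays for a scan of all women.

\subparagraph{Answers May Be Large.}
We therefore need the total size of the answers to be small. We generate up
front the few pairs with unusually high noise. If a pair has very high noise in
both directions, then the man proposes along it before he explores its level,
and this pushes the woman's worst case beyond him. So no answer contains such a
pair. The answers are determined by the order in which the best and worst cases
change, and there are few enough orders for a union bound.

\subsection{Formal Description and Proof of Correctness}\label{se:formal}

Fix an instance from an $\varepsilon$-checkable class and a step size
$\eta\in[n^{-3},1]$. Let $L:=\lfloor1/\eta\rfloor+1$, and define the
\emph{level} of $a'$ for $a$ as
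$\ell_a(a'):=\lfloor u_a(a')/\eta\rfloor+1\in[L]$.

\subsubsection{Maintaining the Candidates}

Every woman $w$ has a worst case $\wc(w)\in[L+1]$, initially~$1$. The
candidates of a \emph{request} $(m,\ell)\in U\times[L]$ are
\[
C(m,\ell):=\{w\in W\mid \ell_m(w)\ge\ell\text{ and }\ell_w(m)\ge\wc(w)\}.
\]
We support two operations. \textsc{Raise}$(w,\ell)$ sets $\wc(w)$ to a strictly
larger value~$\ell$, and \textsc{Report}$(m,\ell)$ returns $C(m,\ell)$. Note
that there can be at most $nL$ raises.

\begin{lemma}\label{le:ds}
Every adaptively chosen sequence of operations with at most $nL$ reports can be
executed in $\tO(L^2n^{2-\varepsilon/8}+n^{3/8}Z)$ time, where $Z$ is the
summed size of the reported sets.
\end{lemma}

\begin{proof}
Let $b:=\lceil n^{1/8}\rceil$ and $R:=\lceil n^{5/8}\rceil$, and split $W$ into
$\lceil n/b\rceil$ blocks of size at most~$b$. Each request is \emph{listed} or
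\emph{unlisted}; initially all are unlisted. At the start and after every $R$
raises, we perform a \emph{refresh}:
\begin{enumerate}
\item For each unlisted request, draw $k:=\lceil\kappa(n/R)\log n\rceil$ women
independently and uniformly, where $\kappa$ is a large constant. Mark the
request if at most $4kR/n$ of the draws are candidates.
\item For each $\ell\in[L]$, split the men $m$ for which $(m,\ell)$ has just
been marked into groups of size~$b$ and at most one smaller group. For each
group and each block, solve \BPD{} with threshold $(\ell-1)\eta$ for the men
and $(\wc(w)-1)\eta$ for each woman~$w$, taking the majority of $\Oh(\log n)$
runs. If the answer is yes, then inspect all pairs of the group and the block.
\item This yields the candidates of all marked requests. Store them. These
requests are listed from now on.
\end{enumerate}
To answer a listed request, we filter its stored set, which is correct because
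candidate sets only shrink. To answer an unlisted request, we scan~$W$.

Each refresh uses fresh randomness, and there are polynomially many tests in
total. By the Chernoff bound and a union bound, the following holds with high
probability in all refreshes: All detection calls are answered correctly, every
unlisted request with at most $2R$ candidates is marked, and no request with
more than $8R$ candidates is marked. We bound the running time in this event.

There are $\Oh(Ln^{3/8})$ refreshes, so Step~1 takes
$\tO(Ln^{3/8}\cdot nL\cdot n^{3/8})=\tO(L^2n^{7/4})$ time overall. Each request
is marked at most once. Thus, the total number of groups is at most
$nL/b+\Oh(L^2n^{3/8})=\Oh(L^2n^{7/8})$. This gives $\Oh(L^2n^{7/4})$ detection
calls, which take $\tO(L^2n^{2-\varepsilon/8})$ time. Every call answered with
yes contributes an element to a stored set, and the stored sets have at most
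$8RnL$ elements in total. So the inspections take
$\tO(RnLb^2)=\tO(Ln^{15/8})$ time. Answering listed requests takes
$\tO(nLR)$ time. As $\varepsilon\le1$, all these terms are in
$\tO(L^2n^{2-\varepsilon/8})$.

Finally, an unlisted request had more than $2R$ candidates at the latest
refresh. Each of the at most $R$ raises since then removed at most one of them.
Hence, each scan of $W$ reports more than $R$ women, and all scans take
$\tO(nZ/R)=\tO(n^{3/8}Z)$ time.
\end{proof}

\subsubsection{Propagation of Best and Worst Cases}

We set
\[
p:=n^{-\varepsilon/24},\qquad \eta:=\sigma p/2,\qquad
\theta_\ell:=\ell\eta+\sigma(1-p)\quad\text{for }\ell\in[L].
\]
An ordered pair $(a,a')$ is \emph{lucky} if $\lambda_a(a')>1-p$ and
\emph{very lucky} if $\lambda_a(a')>1-p/2$. For $\ell=\ell_a(a')$, we have
$(\ell-1)\eta\le u_a(a')<\ell\eta$. Consequently,
\begin{align}
v_a(a')&<\theta_{\ell_a(a')}&&\text{if $(a,a')$ is not lucky,}\label{eq:low}\\
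v_a(a')&>\theta_{\ell_a(a')}&&\text{if $(a,a')$ is very lucky.}\label{eq:high}
\end{align}
We generate the lucky pairs in $\tO(pn^2)$ time by jumping through the list of
all ordered pairs with geometrically distributed gaps, and we draw their noise
uniformly from $(1-p,1]$. The noise of any other pair is drawn uniformly from
$[0,1-p]$ when it is first needed, and then stored. This produces the correct
distribution.

Algorithm~\ref{alg} keeps for each man $m$ a priority queue $Q_m$ of women,
ordered by~$v_m$. Line~\ref{l:raise} calls \textsc{Raise} whenever it changes
$\wc(w)$. As the partner of a woman only improves, worst cases never decrease.
Moreover, between iterations of the outer loop, every $\ell\in[L]$ satisfies
\begin{equation}\label{eq:wc}
\wc(w)>\ell\quad\Longleftrightarrow\quad
w\text{ is matched and }v_w(M(w))\ge\theta_\ell.
\end{equation}

\begin{algorithm}[t]
\caption{Deferred acceptance with best and worst cases}\label{alg}
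\begin{algorithmic}[1]
\State $M:=\emptyset$; $\bc(m):=L$ for all $m\in U$; $\wc(w):=1$ for all
$w\in W$
\State $Q_m:=\{w\in W\mid (m,w)\text{ or }(w,m)\text{ is lucky}\}$ for all
$m\in U$
\While{some man $m$ is unmatched}
  \While{$\bc(m)\ge1$ and no $w\in Q_m$ has $v_m(w)>\theta_{\bc(m)}$}
  \label{l:inner}
    \State Add to $Q_m$ all women from \textsc{Report}$(m,\bc(m))$ who have
    never been in $Q_m$
    \State $\bc(m):=\bc(m)-1$
  \EndWhile
  \State Remove from $Q_m$ the woman $w$ maximizing $v_m(w)$ \label{l:propose}
  \Comment{$m$ proposes to $w$}
  \If{$w$ is unmatched or $v_w(m)>v_w(M(w))$}
    \State Remove the pair containing $w$ from $M$, if any, and add $\{m,w\}$
    \State $\wc(w):=\min\bigl(\{\ell\in[L]\mid\theta_\ell>v_w(m)\}
    \cup\{L+1\}\bigr)$ \label{l:raise}
  \EndIf
\EndWhile
\State \Return $M$
\end{algorithmic}
\end{algorithm}

In the next two lemmas, we consider the run in which all reports are answered
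correctly.

\begin{lemma}\label{le:correct}
Algorithm~\ref{alg} is well-defined and returns the man-optimal stable matching
of the $\sigma$-perturbation.
\end{lemma}

\begin{proof}
Suppose that Line~\ref{l:propose} is reached for a man~$m$. Call a woman $w'$
\emph{hidden} if she has never been in~$Q_m$. Then neither $(m,w')$ nor
$(w',m)$ is lucky. We distinguish two kinds of hidden women.
\begin{enumerate}
\item If $\ell_m(w')>\bc(m)$, then \textsc{Report}$(m,\ell_m(w'))$ has been
called and did not return~$w'$. Thus, $\wc(w')>\ell_{w'}(m)$ holds now and
forever, and $w'$ never enters~$Q_m$. By \eqref{eq:wc} and~\eqref{eq:low}, she
is matched and $v_{w'}(M(w'))\ge\theta_{\ell_{w'}(m)}>v_{w'}(m)$. So she would
reject~$m$.
\item If $\ell_m(w')\le\bc(m)$, then $\bc(m)\ge1$. Since the loop in
Line~\ref{l:inner} has stopped, some $w\in Q_m$ satisfies
$v_m(w)>\theta_{\bc(m)}>v_m(w')$, where we use~\eqref{eq:low}.
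\end{enumerate}
As $m$ is unmatched, some woman is unmatched, and she has never received a
proposal. She is either in $Q_m$ or hidden of the second kind. In both cases,
$Q_m\neq\emptyset$, so Line~\ref{l:propose} is well-defined.

Man $m$ prefers the chosen woman to all other women in $Q_m$ and to all hidden
women of the second kind. Hence, he proposes in decreasing order of~$v_m$, and
he skips only women who would reject him at that moment. Inserting these
rejected proposals turns the run into a run of deferred acceptance.
\end{proof}

\subsubsection{Bounding the Number of Reported Pairs}

\begin{lemma}\label{le:few}
With high probability, the sets reported in Algorithm~\ref{alg} have summed
size $Z=\tO(nL^2/p^2)$.
\end{lemma}

\begin{proof}
Call $\{m,w\}$ \emph{special} if both $(m,w)$ and $(w,m)$ are very lucky.
Pairs are special independently with probability $p^2/4$. We claim that a call
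\textsc{Report}$(m,\ell)$ never returns a woman $w$ for which $\{m,w\}$ is
special. This is clear if $\ell_m(w)<\ell$. Otherwise, \eqref{eq:high} gives
$v_m(w)>\theta_\ell$. Woman $w$ was in $Q_m$ initially, and by
Line~\ref{l:inner} she is no longer there. So $m$ has proposed to her, and
$v_w(M(w))\ge v_w(m)>\theta_{\ell_w(m)}$ by~\eqref{eq:high}. Now \eqref{eq:wc}
gives $\wc(w)>\ell_w(m)$, which proves the claim.

A \emph{history} is a valid sequence of at most $2nL$ operations
\textsc{Raise} and \textsc{Report}, including their arguments. The algorithm
makes each request at most once, so its operations form a history. As there are
$2nL$ different operations, there are at most $(2nL+1)^{2nL}$ histories. For a
history~$H$, let $P(H)$ be the set of pairs $\{m,w\}$ such that executing $H$
reports $w$ for some request of~$m$. This set depends only on $H$ and on the
unperturbed utilities.

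Let $z:=12p^{-2}nL\ln(2nL+1)$. For a fixed history with $|P(H)|\ge z$, the
probability that $P(H)$ contains no special pair is at most
$e^{-zp^2/4}=(2nL+1)^{-3nL}$. So with probability at least $1-(2nL+1)^{-nL}$,
the set $P(H)$ contains a special pair for every such history. By the claim,
the history of the algorithm then satisfies $|P(H)|<z$. Each pair is reported
at most $L$ times, and thus $Z\le Lz$.
\end{proof}

\subsubsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{th:red}]
We run Algorithm~\ref{alg} with the data structure of Lemma~\ref{le:ds}. With
high probability, all reports are correct, and then so is the output by
Lemma~\ref{le:correct}. We have $L=\Oh(\sigma^{-1}n^{\varepsilon/24})$, and
Lemma~\ref{le:few} gives $Z=\tO(\sigma^{-2}n^{1+\varepsilon/6})$. Every
proposal removes a woman from a queue, and she entered this queue through a
lucky pair or a report. Thus, the total running time is
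\[
\tO\bigl(pn^2+L^2n^{2-\varepsilon/8}+n^{3/8}Z\bigr)
=\tO\bigl(\sigma^{-2}n^{2-\varepsilon/24}
 +\sigma^{-2}n^{11/8+\varepsilon/6}\bigr).
\]
As $\varepsilon\le1$, the first term dominates.
\end{proof}

\subsection{Super-Stable Matchings}\label{se:super}

A super-stable matching need not exist. Here we use no noise. As in the
algorithm of Boehmer et al.~\cite{BHN}, the best and worst cases now bind every
solution, so that a conflict proves that there is none.

\begin{proposition}\label{pr:super}
Let $\eta\in[1/n,1]$. Given an instance from an $\varepsilon$-checkable class
whose utilities are multiples of~$\eta$, one can find a super-stable matching
or decide that none exists in $\tO(\eta^{-2}n^{2-\varepsilon/8})$ time.
\end{proposition}

\begin{proof}
The levels for step size $\eta$ represent the preferences exactly. We maintain
\emph{engagements}, where a woman is engaged to at most one man, but a man may
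be engaged to several women. Initially, nobody is engaged, $\bc(m)=L+1$, and
$\wc(w)=1$. While some man $m$ is not engaged, we decrease $\bc(m)$ by one and
reject if it becomes zero. Otherwise, we process each woman $w$ returned by
\textsc{Report}$(m,\bc(m))$:
\begin{itemize}
\item If $w$ is engaged and $\ell_w(m)=\wc(w)$, then we end her engagement and
increase $\wc(w)$ by one.
\item Otherwise, we end her engagement if she has one, engage her to~$m$, and
set $\wc(w):=\ell_w(m)$.
\end{itemize}
We claim that the following holds between iterations.
\begin{enumerate}
\item[(a)] If $m$ and $w$ are engaged, then $\ell_m(w)=\bc(m)$ and
$\ell_w(m)=\wc(w)$.
\item[(b)] If $m$ and $w$ are not engaged and $\ell_m(w)\ge\bc(m)$, then
$\ell_w(m)<\wc(w)$.
\item[(c)] Every super-stable matching $M^*$ has $\ell_m(M^*(m))\le\bc(m)$ for
all $m$ and $\ell_w(M^*(w))\ge\wc(w)$ for all~$w$.
\end{enumerate}
All three statements hold initially. Consider an iteration for a man~$m$.
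By~(b), all reported women are exactly at the new level $\bc(m)$, which
gives~(a). Whenever a man loses or fails to get an engagement to~$w$, her worst
case ends up above his level, which gives~(b).

For~(c), note that by (b) and~(c) no woman at the old level $\bc(m)$ can be
$M^*(m)$. So decreasing $\bc(m)$ is valid. Next, let $w$ be reported. Every man
$m'$ with $\ell_{m'}(w)\ge\bc(m')$ likes $w$ at least as much as $M^*(m')$. By
super-stability, $M^*(w)=m'$ or $\ell_w(M^*(w))>\ell_w(m')$. Applying this to
$m$ justifies setting $\wc(w):=\ell_w(m)$. In the first case of the algorithm,
it applies to two men at level $\wc(w)$. At most one of them is $M^*(w)$, which
justifies increasing $\wc(w)$.

By~(c), a rejection is correct. If all men are engaged, then the engagements
form a perfect matching because $|U|=|W|$. It is super-stable by (a) and~(b).
Each time $w$ is reported, the quantity $2\wc(w)+[w\text{ is engaged}]$
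increases, and it always lies between $2$ and $2L+2$. So $Z\le2nL$, and
Lemma~\ref{le:ds} gives the running time.
\end{proof}

\section{Attributes}\label{se:att}

We now apply the reduction to the attribute model. We prove our main result in
Section~\ref{se:log}, examine its dependence on $c$ in Section~\ref{se:ov}, and
turn to real attributes in Section~\ref{se:real}.

\subsection{Logarithmically Many Discrete Attributes}\label{se:log}

\begin{theorem}\label{th:main}
For every fixed $V$ and $\varphi$, there is a $\delta>0$ such that the
following holds for every constant $c\ge2$. Given a discrete $d$-attribute
instance with $d\le c\log n$, one can, in $\tO(n^{2-\delta/(c\log^2c)})$ time,
\begin{enumerate}
\item find a stable matching, namely the man-optimal stable matching after all
agents break their ties independently and uniformly at random, and
\item find a super-stable matching or decide that none exists.
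\end{enumerate}
\end{theorem}

The missing ingredient is an algorithm for \BPD. For Boolean entries, it is
implicit in the verification algorithm of K\"unnemann et al.~\cite{KMPS}, which
builds on Alman and Williams~\cite{AW}. We carry out this approach for
arbitrary~$V$, using two known results.

\begin{fact}[Alman and Williams~\cite{AW}]\label{fa:poly}
For all $d\in\mathbb{N}$, $t\in\{0,\dots,d\}$, and $\beta\in(0,1/2)$, there is
a random polynomial over $\mathbb{F}_2$ in $d$ variables of degree at most
$\Delta=\Oh(\sqrt{d\log(1/\beta)})$ that, for each fixed $z\in\{0,1\}^d$,
equals the indicator of $\sum_iz_i=t$ with probability at least $1-\beta$. It
can be sampled in time polynomial in $d$ and $\sum_{i\le\Delta}\binom di$.
\end{fact}

\begin{fact}[Coppersmith~\cite{Copp}, see also~\cite{Williams}]\label{fa:mm}
For $K\le N^{0.1}$, an $N\times K$ matrix and a $K\times N$ matrix over
$\mathbb{F}_2$ can be multiplied in $N^2(\log N)^{\Oh(1)}$ time.
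\end{fact}

\begin{lemma}\label{le:detect}
For every fixed $V$ and $\varphi$, there is a $\gamma>0$ such that, for every
constant $c\ge2$, \BPD{} with at most $b$ agents per side and $d\le c\log b$
can be solved in $b^{2-2\rho}(\log b)^{\Oh(1)}$ time with error probability at
most $1/b$, where $\rho:=\gamma^2/(c\log^2c)$.
\end{lemma}

\begin{proof}
We may assume that $b$ is large. For a pair $\{m,w\}$ and each $(s,t)\in V^2$,
count the indices $i$ with $(\alpha_i(m),x_i(w))=(s,t)$ and, separately, those
with $(\alpha_i(w),x_i(m))=(s,t)$. These $J:=2|V|^2$ counts determine $u_m(w)$
and $u_w(m)$. The $j$th count is the inner product of two vectors
$y^j(m),y^j(w)\in\{0,1\}^d$, each depending on one agent only.

We try each of the at most $(d+1)^J$ possible count vectors~$\tau$ and discard
the agents whose threshold exceeds the utility that $\tau$ gives them. It
remains to decide whether some remaining pair has count vector exactly~$\tau$.
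We call such a pair a \emph{hit}.

Split each side into $N:=\lceil b/g\rceil$ groups of size at most
$g:=\lceil b^\rho\rceil$. For each $j\in[J]$, sample a polynomial from
Fact~\ref{fa:poly} with $t=\tau_j$ and $\beta=1/(16Jg^2)$, on its own $d$
variables. Let $f=\sum_Sf_S\prod_{i\in S}z_i$ be the product of these
polynomials, made multilinear. It has at most $Jc\log b$ variables and degree
at most $\kappa\sqrt{c\rho}\,\log b=(\kappa\gamma/\log c)\log b$, where
$\kappa$ depends only on~$J$. We use
$\sum_{i\le\Delta}\binom Di\le(eD/\Delta)^\Delta$ for $\Delta\le D$. For
$\gamma\le1/\kappa$, the number $K$ of multilinear monomials up to this degree
thus satisfies
\[
\frac{\log K}{\log b}
\le\frac{\kappa\gamma}{\log c}\,\log\frac{eJc\log c}{\kappa\gamma}
\le\kappa\gamma\Bigl(2+\log\frac{eJ}{\kappa\gamma}\Bigr).
\]
The right-hand side is independent of $c$ and tends to zero with~$\gamma$. We
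fix $\gamma$ so small that $\rho\le1/4$, that $K\le N^{0.1}$, and that $f$ can
be sampled and expanded in $\Oh(b)$ time.

Let $y(a)$ be the concatenation of $y^1(a),\dots,y^J(a)$, and let
$y_S(a):=\prod_{i\in S}y_i(a)$. Draw a random bit $r_a$ for each agent~$a$. For
a group $G$ of men and a group $G'$ of women, define over $\mathbb{F}_2$
\[
X(G,G'):=\sum_Sf_S\Bigl(\sum_{m\in G}r_my_S(m)\Bigr)
\Bigl(\sum_{w\in G'}r_wy_S(w)\Bigr)
=\sum_{m\in G}\sum_{w\in G'}r_mr_w\,f\bigl(y(m)\circ y(w)\bigr),
\]
where $\circ$ is the entrywise product. These values are the entries of the
product of an $N\times K$ matrix and a $K\times N$ matrix. Up to
polylogarithmic factors, building the matrices takes $bK\le b^{1.1}$ time, and
multiplying them takes $N^2=\Oh(b^{2-2\rho})$ time by Fact~\ref{fa:mm}.

Fix $G$ and $G'$. With probability at least $15/16$, the value
$f(y(m)\circ y(w))$ is the indicator of a hit for all $m\in G$ and $w\in G'$. A
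nonzero bilinear form over $\mathbb{F}_2$ is one at a random point with
probability at least $1/4$. So $X(G,G')=1$ has probability at least $15/64$ if
there is a hit between the two groups, and at most $1/16$ otherwise. We repeat
the experiment $\Oh(\log b)$ times and answer yes if, for some $\tau$, $G$,
and~$G'$, more than one eighth of the outcomes are one. The Chernoff bound and
a union bound give the claimed error probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are only $L_0\le(d+1)^{|V|^2}=\tO(1)$ possible utility values, and we can
list and sort them. We replace the $i$th smallest by $i/L_0$, which does not
change any preferences. For $b=\lceil n^{1/8}\rceil$, we have $d\le8c\log b$.
So by Lemma~\ref{le:detect}, the resulting instances are
$\varepsilon$-checkable for some $\varepsilon=\Omega(1/(c\log^2c))$.

For the first part, we apply Theorem~\ref{th:red} with $\sigma:=1/(2L_0)$. This
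noise never reverses a strict preference, and it breaks all ties independently
and uniformly. A pair that blocks the output in the given instance would thus
also block it in the perturbation. For the second part, we apply
Proposition~\ref{pr:super} with $\eta:=1/L_0$.
\end{proof}

\subsection{Equivalence to Orthogonal Vectors}\label{se:ov}

The exponent in Theorem~\ref{th:main} tends to two as $c$ grows. We now show
that this is necessary exactly if it is necessary for \textsc{Orthogonal
Vectors}. The forward direction is essentially the hardness argument of
K\"unnemann et al.~\cite{KMPS}. The backward direction combines our reduction
with a block decomposition of Chen and Williams~\cite{CW}.

\begin{proposition}\label{pr:ov}
There is an $\varepsilon>0$ such that, for every $c$, a stable matching in the
Boolean model with $d\le c\log n$ can be found in $\Oh(n^{2-\varepsilon})$ time
if and only if the Orthogonal Vectors Conjecture is false.
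\end{proposition}

\begin{proof}
$(\Rightarrow)$: For each vector $y$ of the first set, create a man by
replacing each entry $y_i$ with $(1-y_i,y_i)$. For each vector $z$ of the
second set, create a woman by replacing each $z_i$ with $(1,1-z_i)$. Each agent
uses its vector as both attributes and weights. Both agents of a pair then have
utility $d-\langle y,z\rangle$. If an orthogonal pair exists, then it blocks
every matching in which neither of its agents has utility~$d$. Hence, a stable
matching contains an orthogonal pair if and only if one exists.

$(\Leftarrow)$: Suppose that \textsc{Orthogonal Vectors} takes
$\Oh(n^{2-\varepsilon})$ time in every logarithmic dimension, where
$\varepsilon\le1$. Consider \BPD{} with $b$ agents per side and
$d\le8c\log b$. Split the coordinates into $r:=\lceil d/k\rceil$ blocks of size
at most~$k$. Then $u_m(w)$ and $u_w(m)$ each split into $r$ partial inner
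products. We try all $(k+1)^{2r}$ values of these, which are
$\Oh(b^{\varepsilon/2})$ choices if $k$ is a large enough constant depending on
$c$ and~$\varepsilon$. For each choice, we discard the agents whose threshold
it does not meet.

We now build vectors with one coordinate for each of the $2r$ partial products
and each bit pattern on its block, so the dimension is at most
$2r2^k=\Oh(\log b)$. A man has a one at the pattern that he contributes to the
partial product. A woman has a one at every pattern whose inner product with
her contribution differs from the chosen value. A man and a woman are
orthogonal exactly if they realize all chosen values. Thus, after scaling the
utilities by $1/d$, the Boolean instances are $(\varepsilon/2)$-checkable for
every~$c$. Theorem~\ref{th:red} with $\sigma:=1/(2d)$ finds a stable matching
in $\tO(n^{2-\varepsilon/48})$ time.
\end{proof}

\subsection{Few Real Attributes}\label{se:real}

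With real attributes, noise may change strict preferences, so
Theorem~\ref{th:red} no longer solves the given instance exactly. It does solve
the market in which each utility has a small idiosyncratic component. This
includes markets with $d$ different preference lists per side, which are a
special case of the $d$-attribute model.

\begin{corollary}\label{co:real}
Let $d$ be constant and $\sigma\in[1/n,1]$. If
$u_a(a')=\langle\alpha(a),x(a')\rangle\in[0,1]$ for given vectors from
$\mathbb{R}^d$, then the man-optimal stable matching of the
$\sigma$-perturbation can be computed in $\tO(\sigma^{-2}n^{2-1/(48d+24)})$
time.
\end{corollary}

\begin{proof}
For \BPD, map each woman $w$ to the point
$(x(w),\alpha(w),t(w))\in\mathbb{R}^{2d+1}$. For a fixed man, the two required
inequalities define two halfspaces. After $\Oh(b\log b)$ preprocessing of $b$
points in $\mathbb{R}^k$, one can count the points in such a range in
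$\tO(b^{1-1/k})$ time~\cite{Mat}. So the class is $\frac1{2d+1}$-checkable, and
Theorem~\ref{th:red} applies.
\end{proof}

\section{Conclusion}

We have shown that, with discrete attributes, finding a stable matching is
strongly subquadratic for the same numbers of attributes as verifying one,
assuming SETH. This answers the question of K\"unnemann et al.~\cite{KMPS} for
this model. Our reduction only uses that best and worst cases move in one
direction through few levels, so it applies to every succinct model with few
utility values and a fast test for blocking pairs.

Several questions remain. Most importantly, we do not know whether the noise in
Corollary~\ref{co:real} can be removed. This is open even for two strict
preference lists per side~\cite{KMPS}. Further, our analysis needs independent
tie-breaking for each agent, and it would be interesting to handle a single
lottery shared by all agents of one side. Finally, we ask for a deterministic
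version of Theorem~\ref{th:main}.

\end{document}
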